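\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}

\DeclareMathOperator{\rad}{rad}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\begin{document}
\title{A short proof of the large sieve inequality for primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For arbitrary complex numbers $a_n$ the large sieve gives
\begin{equation}\label{LS}
\sum_{q\leq Q}\ \sumstar_{\chi\bmod q}\left|\sum_{n\leq N}a_n\chi(n)\right|^2
\leq (N+Q^2)\sum_{n\leq N}|a_n|^2,
\end{equation}
where the star restricts the sum to primitive characters, the character
modulo $1$ included. The example $a_n=1$ shows that the term $N$ is needed.
If only the primes carry coefficients, the corresponding example forces no
more than $N/\log N$. A bound with this main term was found by
P.~D.~T.~A.~Elliott \cite{Ell}.

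\begin{Theo}[Elliott]\label{Elliott}
Let $N\geq 2$ and $Q\geq 1$ be integers. For any complex numbers $a_p$, indexed
by the primes $p\leq N$,
\[
\sum_{\substack{q\leq Q\\ q\ \mathrm{prime}}}(q-1)\sum_{h=1}^{q-1}
\Bigg|\sum_{\substack{p\leq N\\ p\equiv h\bmod q}}a_p
-\frac{1}{q-1}\sum_{p\leq N}a_p\Bigg|^2
\ll_\epsilon\left(\frac{N}{\log N}+Q^{54/11+\epsilon}\right)
\sum_{p\leq N}|a_p|^2.
\]
\end{Theo}

Elliott conjectured that the correct exponent is $2+\epsilon$. In the case
$a_p=1$, Y.~Motohashi \cite{Mot} bounded the left side of (\ref{LS}) by
$O(N^2/\log^2N)$ for $N>Q^{5+\epsilon}$. J.-C.~Schlage-Puchta
\cite[Theorem 2]{SP} settled the conjecture by showing that, for coefficients
on the primes and $N>Q^{2+\epsilon}$, the factor $N+Q^2$ in (\ref{LS}) can be
lowered to $O_\epsilon(N/\log N)$. His proof uses Selberg's sieve, Bombieri's
form of Bessel's inequality, a Mellin transform and the functional equation of
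$L(s,\chi)$.

A shorter route to this theorem goes through an inequality of E.~Bombieri and
H.~Davenport \cite{BD}; see \cite[Th\'eor\`eme 8]{Bom} and the recent account
by J.~Friedlander and H.~Iwaniec \cite{FI}. One starts from the additive large
sieve, passes to characters by means of Gauss sums, evaluates these for
primitive and for imprimitive characters, and proves the sieve estimate
\begin{equation}\label{G}
\sum_{\substack{r\leq y\\ (r,q)=1}}\frac{\mu^2(r)}{\varphi(r)}
\geq\frac{\varphi(q)}{q}\log y.
\end{equation}
The small primes can then be handled by (\ref{LS}). A variant due to Selberg
\cite[Th\'eor\`eme 7A]{Bom} twists the characters by Ramanujan sums, and again
ends with (\ref{G}).

In this note we give a proof which needs no Gauss sums, Ramanujan sums, sieve
weights or $L$-functions, and uses neither (\ref{LS}) nor (\ref{G}). We compute
the mean square of the coefficients over the residue classes modulo $m$ once
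with additive and once with multiplicative characters. The two answers differ
by the factor $m/\varphi(m)$, and writing this factor as a sum of reciprocals
produces the logarithm. The additive large sieve is needed only in a crude
form, which we prove as well.

The closest earlier work is an identity for sifted sequences of O.~Ramar\'e and
I.~Z.~Ruzsa \cite{RR}, from which Ramar\'e \cite[Chapter 2]{Ram} deduces the
Bombieri--Davenport inequality. The idea of comparing mean squares by inversion
over the divisors of the modulus comes from there, and geometric series are the
classical tool for proving (\ref{G}). The simplification made here is to expand
$m/\varphi(m)$ before inverting, so that the only sum left to estimate is the
harmonic series, and to treat the small primes by orthogonality alone. We claim
no novelty for the estimates themselves.

\begin{Theo}\label{Main}
Let $N$ and $Q$ be positive integers with $N>Q^2$. For any complex numbers
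$a_p$, indexed by the primes $p\leq N$,
\[
\sum_{q\leq Q}\ \sumstar_{\chi\bmod q}\left|\sum_{p\leq N}a_p\chi(p)\right|^2
\leq\frac{20N}{\log(N/Q^2)}\sum_{p\leq N}|a_p|^2.
\]
If $\epsilon>0$ and $N>Q^{2+\epsilon}$, the factor on the right is at most
$20(1+2/\epsilon)N/\log N$.
\end{Theo}

The second assertion is Schlage-Puchta's theorem with an explicit constant.
(The parameter $R$ in his statement does not enter its conclusion.) Elliott's
conjecture follows from it.

\begin{Cor}\label{Conj}
Theorem \ref{Elliott} holds with $Q^{2+\epsilon}$ in place of
$Q^{54/11+\epsilon}$.
\end{Cor}

The proof starts from two classical lemmas. Let $a_1,\dots,a_N$ be complex
numbers, write $e(t)=e^{2\pi it}$ and $\|a\|^2=\sum_{n\leq N}|a_n|^2$, and put
\[
S(t)=\sum_{n\leq N}a_ne(nt),\qquad
S(\chi)=\sum_{n\leq N}a_n\chi(n),\qquad
Z(m,h)=\sum_{\substack{n\leq N\\ n\equiv h\bmod m}}a_n.
\]
The additive and multiplicative mean squares to be compared are
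\[
A(d)=\sum_{\substack{b\bmod d\\ (b,d)=1}}|S(b/d)|^2,\qquad
M(q)=\sumstar_{\chi\bmod q}|S(\chi)|^2.
\]

\begin{Lem}[Orthogonality]\label{Orth}
For every $m\geq 1$,
\begin{align}
\sum_{b\bmod m}|S(b/m)|^2&=m\sum_{h\bmod m}|Z(m,h)|^2,\label{add}\\
\sum_{\chi\bmod m}|S(\chi)|^2&=\varphi(m)
\sum_{\substack{h\bmod m\\ (h,m)=1}}|Z(m,h)|^2.\label{mult}
\end{align}
\end{Lem}

These are Parseval's identities for the groups $\mathbb{Z}/m\mathbb{Z}$ and
$(\mathbb{Z}/m\mathbb{Z})^\times$, applied to $h\mapsto Z(m,h)$.

\begin{Lem}[Additive large sieve]\label{Additive}
We have $\sum_{d\leq\sqrt N}A(d)\leq 5N\|a\|^2$.
\end{Lem}
{\em Proof:} We use the method of Davenport and Halberstam \cite{DH}. Let
$\delta=1/(4N)$. Since $\sin x\geq 2x/\pi$ on $[0,\pi/2]$, we have
\[
c_n:=\int_{-\delta}^{\delta}e(nt)\,dt=\frac{\sin(2\pi n\delta)}{\pi n}
\geq\frac{1}{\pi N}\qquad(1\leq n\leq N).
\]
With $T(t)=\sum_{n\leq N}a_nc_n^{-1}e(nt)$, Cauchy's inequality gives
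\[
|S(\alpha)|^2=\left|\int_{\alpha-\delta}^{\alpha+\delta}T(t)\,dt\right|^2
\leq 2\delta\int_{\alpha-\delta}^{\alpha+\delta}|T(t)|^2\,dt.
\]
Modulo $1$, distinct fractions $\alpha$ with denominators at most $\sqrt N$ are
at least $1/N$ apart, so their intervals of integration are disjoint. The sum
in the lemma is therefore at most
$2\delta\int_0^1|T(t)|^2\,dt\leq\frac{1}{2N}(\pi N)^2\|a\|^2\leq 5N\|a\|^2$.
\qed

\medskip
The logarithm is gained in the following proposition.

\begin{Prop}\label{Key}
Let $X\geq 1$, and suppose that $a_n=0$ whenever $n$ has a prime factor
$\leq X$. Then
\[
\sum_{m\leq X}A(m)\geq\sum_{q\leq X}M(q)\log\frac{X}{q}.
\]
\end{Prop}
{\em Proof:} Let $m\leq X$. Every $n$ with $a_n\neq 0$ is coprime to $m$. Hence
the two sums over $h$ in Lemma \ref{Orth} are equal, and $S(\chi)$ does not
change when a character modulo $m$ is replaced by the primitive character
inducing it. Sorting the fractions in (\ref{add}) by their reduced
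denominators, and the characters in (\ref{mult}) by their conductors, we get
\begin{equation}\label{compare}
\sum_{d\mid m}A(d)=\frac{m}{\varphi(m)}\sum_{q\mid m}M(q).
\end{equation}
Let $\rad k$ be the product of the primes dividing $k$. Then
\[
\frac{m}{\varphi(m)}=\prod_{p\mid m}\left(1+\frac1p+\frac1{p^2}+\cdots\right)
=\sum_{k:\ \rad k\mid m}\frac1k.
\]
So the right side of (\ref{compare}) is the convergent sum of $M(q)/k$ over all
pairs $(q,k)$ for which the least common multiple $[q,\rad k]$ divides $m$. In
other words,
\[
\sum_{d\mid m}A(d)=\sum_{d\mid m}B(d),\qquad\text{where}\quad
B(d)=\sum_{\substack{q,k\geq 1\\ [q,\rad k]=d}}\frac{M(q)}{k}.
\]
This holds for every $m\leq X$, so $A(m)=B(m)$ for all $m\leq X$, by induction
on $m$. All terms are nonnegative and $[q,\rad k]\leq qk$, whence
\[
\sum_{m\leq X}A(m)=\sum_{m\leq X}B(m)\geq\sum_{qk\leq X}\frac{M(q)}{k}
\geq\sum_{q\leq X}M(q)\log\frac{X}{q}.\qed
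\]

We now prove Theorem \ref{Main}. Set $a_n=0$ if $n$ is not prime, and put
$X=\sqrt N$ and $L=\log(X/Q)>0$. If the coefficients are supported on the
primes $p>X$, then Proposition \ref{Key} and Lemma \ref{Additive} give
\[
\sum_{q\leq Q}M(q)\leq\frac1L\sum_{m\leq X}A(m)\leq\frac{5N}{L}\|a\|^2.
\]
Suppose instead that they are supported on the primes $p\leq X$. For $q\leq Q$,
a residue class modulo $q$ contains at most $X/q+1\leq 2X/q$ of these primes.
By (\ref{mult}) and Cauchy's inequality we have $M(q)\leq 2X\|a\|^2$, and so
\[
\sum_{q\leq Q}M(q)\leq 2QX\|a\|^2=\frac{2N}{X/Q}\|a\|^2\leq\frac{2N}{L}\|a\|^2.
\]
In general we split the sum over $p$ at $X$ and use
$|u+v|^2\leq 2|u|^2+2|v|^2$. This gives the factor $10N/L=20N/\log(N/Q^2)$, as
claimed. Finally, $N>Q^{2+\epsilon}$ implies
$\log(N/Q^2)>\frac{\epsilon}{2+\epsilon}\log N$, which proves the second
assertion. \qed

\medskip
It remains to deduce Corollary \ref{Conj}. Put $a_p=0$ for $p>N$. For a prime
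$q$, the primitive characters modulo $q$ are exactly the nonprincipal ones.
Expanding the square and using (\ref{mult}), we find that the term belonging to
$q$ on the left side of Theorem \ref{Elliott} equals $M(q)+|a_q|^2$. The terms
$|a_q|^2$ contribute at most $\|a\|^2$. To the terms $M(q)$ we apply Theorem
\ref{Main} with $N$ replaced by
$N'=\max(N,\lfloor Q^{2+\epsilon}\rfloor+1)$. Since
$N'/\log N'\ll N/\log N+Q^{2+\epsilon}$, the corollary follows. \qed

\end{document}
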